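# A half-page proof of the formula for the generalized spectrum of second order differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gergelits, Nielsen and Strakoš showed that, for a continuous symmetric tensor $K$ on a planar domain, the spectrum of $\Delta^{-1}\nabla\cdot(K\nabla\,\cdot\,)$ is the interval spanned by the pointwise eigenvalues of $K$. We give a half-page proof that works in every dimension and needs no boundary regularity. Adding a constant skew-symmetric matrix to $K$ leaves the operator unchanged, and it can turn any Rayleigh quotient of $K(x_0)$ into an eigenvalue. One explicit, non-oscillating test function then gives the required estimate pointwise.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain, that is, a nonempty bounded connected open set. Let $K$ be a bounded measurable function on $\Omega$ whose values are real symmetric $d\times d$ matrices. Give $H_0^1(\Omega)$ the inner product and norm
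$$
(u,v)=\int_\Omega\nabla u\cdot\nabla v,\qquad \|u\|=\|\nabla u\|_{L^2},
$$
and define the bounded self-adjoint operator $T$ on $H_0^1(\Omega)$ by
$$
(Tu,v)=\int_\Omega K\nabla u\cdot\nabla v .
$$
This is the operator $\mathcal L^{-1}\mathcal A$ of [1]. Functions are real-valued, and $\operatorname{sp}(T)$ means, as usual, the spectrum of the complexification. Let $\kappa_{\min}(x)$ and $\kappa_{\max}(x)$ be the extreme eigenvalues of $K(x)$.

**Theorem.** *If $K$ is bounded and continuous on $\Omega$, then*
$$
\operatorname{sp}(T)=[a,b],\qquad\text{where}\quad a=\inf_\Omega\kappa_{\min},\quad b=\sup_\Omega\kappa_{\max}.
$$

Theorem 1.1 of [1] is the case in which $d=2$, $\Omega$ is Lipschitz and $K$ is continuous on $\overline\Omega$. In that case $[a,b]=\operatorname{Conv}(\kappa_1(\overline\Omega)\cup\kappa_2(\overline\Omega))$, where $\kappa_1,\kappa_2$ are the eigenvalues of $K$. As in [1], $K$ need not be definite. Connectedness is necessary: on two disjoint balls, with $K=I$ on one and $K=2I$ on the other, the spectrum is $\{1,2\}$.

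## 2. Earlier proofs, and what is new

The inclusion $\operatorname{sp}(T)\subset[a,b]$ is immediate. The work lies in the converse, especially for numbers that are not eigenvalues of any $K(x)$.

**The original proof and its repair.** Nielsen, Tveito and Hackbusch [2] proved that the range of a continuous positive scalar coefficient lies in the spectrum. Gergelits, Nielsen and Strakoš [1] (see also [3]) treat tensors in four stages:

1. Thin tent functions give the eigenvalues of a diagonal tensor.
2. Solutions of a wave equation fill the gap between these eigenvalues when the tensor is locally constant.
3. A Neumann series argument removes local constancy.
4. The steps are repeated in rotated coordinates for nondiagonal tensors.

Pultarová [4] carried this scheme to three dimensions. In 2026, Bulíček, Nielsen and Strakoš [5] pointed out an error in stage 2: the zero extension of a local solution of the wave equation is not a weak solution on $\Omega$. They repaired that stage using products of the functions $\sin(nt)(1-nt^2)_+$, the Riemann–Lebesgue lemma and several pages of integral estimates.

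**The wave-packet proof.** The simplest earlier argument I know comes from work on Maxwell's equations. For continuous coefficients in three dimensions, Alberti, Brown, Marletta and Wood [6] determine the essential spectrum of the pencil $\operatorname{div}((\omega\varepsilon+i\sigma)\nabla\,\cdot\,)$. Taking $\varepsilon=I$ and $\sigma=K+cI$, with $c$ large, gives the formula above, and their method also works in the plane.

They multiply a plane wave $n^{-1}e^{in\xi\cdot x}$ by a normalized cut-off of width $\rho$. They bound the residual in $H^{-1}$ by the local oscillation of the coefficient plus $Cn^{-1}(\rho^{-1}+\rho^{-2})$, where the last two terms come from the first and second derivatives of the cut-off. The frequency $n$ must then be large in terms of $\rho$, both to make the residual small and to keep the norm of the test function away from zero.

**What is new.** The contribution of this paper is the proof. It replaces all four stages of [1], including the repair [5], by a single argument without cases. It is simpler than the wave-packet proof in three respects.

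- The cancellation is a one-line matrix identity. No wave equation is solved, and no second order operator is applied to the test function.
- The test function is the positive part of a piecewise quadratic with one parameter. There is no frequency, cut-off or normalization, and there are no scales to balance.
- The final estimate holds pointwise. No integral of the test function has to be computed or bounded from below.

The ingredients have classical relatives. Constant skew-symmetric matrices give null Lagrangians, which are used as "translations" in the theory of composites [7]. Thin test functions appear in stage 1 of [1]. Compactly supported Lipschitz functions whose gradients stay near two prescribed values on their support are a basic tool of convex integration [8]. I have not seen these ideas combined to prove the Theorem.

## 3. Proof of the Theorem

We use two textbook facts.

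- The spectrum of a bounded self-adjoint operator is closed. It lies in $[a,b]$ if $a\|u\|^2\le(Tu,u)\le b\|u\|^2$ for all $u$.
- If $f\in H^1(\Omega)$, then $f_+=\max(f,0)\in H^1(\Omega)$ and $\nabla f_+=\mathbf 1_{\{f>0\}}\nabla f$ almost everywhere [9, Lemma 7.6].

**Proof.** Since $aI\le K\le bI$, we have $\operatorname{sp}(T)\subset[a,b]$. The Rayleigh quotients
$$
\lambda=\xi\cdot K(x_0)\xi,\qquad x_0\in\Omega,\quad|\xi|=1,
$$
form a continuous image of the connected set $\Omega\times S^{d-1}$, hence an interval with endpoints $a$ and $b$. As the spectrum is closed, it suffices to show that it contains each such $\lambda$. Translate so that $x_0=0$.

*Step 1: make $\xi$ a null vector.* The vector $\eta=K(0)\xi-\lambda\xi$ is orthogonal to $\xi$. Therefore
$$
M(x)=K(x)-\lambda I+\xi\eta^{T}-\eta\xi^{T}\qquad\text{satisfies}\qquad M(0)\xi=\eta-\eta=0 .
$$
The added matrix contributes nothing to the bilinear form:
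$$
\int_\Omega(\xi\eta^{T}-\eta\xi^{T})\nabla u\cdot\nabla v=\int_\Omega(\partial_\eta u\,\partial_\xi v-\partial_\xi u\,\partial_\eta v)=0
\qquad(u\in H_0^1,\ v\in H^1).\tag{1}
$$
For $u\in C_c^\infty(\Omega)$ this follows from integration by parts and $\partial_\xi\partial_\eta u=\partial_\eta\partial_\xi u$, and it extends to $u\in H_0^1$ by density. Thus $((T-\lambda)u,v)=\int_\Omega M\nabla u\cdot\nabla v$ for $u,v\in H_0^1$, and the Cauchy–Schwarz inequality gives
$$
\|(T-\lambda)u\|\le\|M\nabla u\|_{L^2}.\tag{2}
$$

*Step 2: choose $u$ with gradient almost parallel to $\xi$.* For $0<r<\operatorname{dist}(0,\partial\Omega)$ let
$$
u_r(x)=\bigl(r^2-|\xi\cdot x|-|x|^2\bigr)_+ .
$$
This function is Lipschitz, positive at $0$ and zero for $|x|\ge r$, so it is a nonzero element of $H_0^1(\Omega)$. At almost every $x$, either $\nabla u_r=0$, or $|x|<r$ and
$$
\nabla u_r=-\operatorname{sgn}(\xi\cdot x)\,\xi-2x .
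$$
In the second case $|\nabla u_r|\ge|\xi\cdot\nabla u_r|=1+2|\xi\cdot x|\ge1$. So in both cases
$$
|M\nabla u_r|\le\delta(r)\,|\nabla u_r|,\qquad\text{where}\quad\delta(r)=\sup_{|x|<r}\bigl(|M(x)\xi|+2|M(x)x|\bigr).\tag{3}
$$
By (2) and (3), $\|(T-\lambda)u_r\|\le\delta(r)\|u_r\|$. Since $M$ is continuous at $0$ and $M(0)\xi=0$, we have $\delta(r)\to0$ as $r\to0$. Hence $T-\lambda$ has no bounded inverse. ∎

## 4. Complements

Nothing in this section is needed for the Theorem.

### Why the gap is filled

It is noted in [1] as surprising that the spectrum contains the gap between the ranges of the two eigenvalues. Identity (1) explains this. For constants $\kappa_1<\kappa_2$, all the matrices
$$
\begin{pmatrix}\kappa_1&t\\-t&\kappa_2\end{pmatrix},\qquad t\in\mathbb R,
$$
define the same operator $T$. Their eigenvalues solve $(\lambda-\kappa_1)(\kappa_2-\lambda)=t^2$. As $t$ runs from $0$ to $(\kappa_2-\kappa_1)/2$, the eigenvalues are real and sweep out $[\kappa_1,\kappa_2]$. Step 2 does not use symmetry, and it places each of these real eigenvalues in the spectrum.

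### Neumann boundary conditions

Let $\Omega$ be Lipschitz and, as in [1], replace $H_0^1(\Omega)$ by $\{v\in H^1(\Omega):\int_\Omega v=0\}$. The Theorem holds with the same proof. Identity (1) was proved for all $v\in H^1(\Omega)$, and subtracting the mean from $u_r$ does not change its gradient.

### Tensor preconditioners

Let $G$ be another bounded continuous symmetric tensor, with $G\ge gI$ for a constant $g>0$. Put $(u,v)_G=\int_\Omega G\nabla u\cdot\nabla v$, and define $T_G$ by $(T_Gu,v)_G=\int_\Omega K\nabla u\cdot\nabla v$. The following formula is known for scalar coefficients [10], and in three dimensions it corresponds to $\varepsilon=G$ in [6].

**Proposition 1.** *If $K$ is bounded and continuous, then $\operatorname{sp}(T_G)=[\inf q,\sup q]$, where*
$$
q(x,\xi)=\frac{\xi\cdot K(x)\xi}{\xi\cdot G(x)\xi},\qquad x\in\Omega,\quad|\xi|=1 .
$$

**Proof.** The operator $T_G$ is self-adjoint for $(\cdot,\cdot)_G$, and $(\inf q)G\le K\le(\sup q)G$. As before, it suffices to treat $\lambda=q(0,\xi)$. The vector $\eta=(K(0)-\lambda G(0))\xi$ is orthogonal to $\xi$, so $M=K-\lambda G+\xi\eta^T-\eta\xi^T$ satisfies $M(0)\xi=0$. By (1), Cauchy–Schwarz and (3),
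$$
\|(T_G-\lambda)u_r\|_G\le g^{-1/2}\|M\nabla u_r\|_{L^2}\le g^{-1}\delta(r)\|u_r\|_G ,
$$
and $\delta(r)\to0$. ∎

### Discontinuous tensors

For bounded $K$, the limit $\delta(r)\to0$ requires only that the vector $K(x)\xi$ be continuous at the single point $x_0$. Steps 1 and 2 therefore also prove the local lemmas of [1], which assume continuity at one point. In fact no point of continuity is needed.

**Proposition 2.** *Let $K$ be bounded, measurable and symmetric. Then*
$$
[\kappa_{\min}(x_0),\kappa_{\max}(x_0)]\subset\operatorname{sp}(T)
$$
*at every Lebesgue point $x_0$ of $K$, and hence for almost every $x_0\in\Omega$.*

**Proof.** Take $x_0=0$. Each $\lambda$ in the interval equals $\xi\cdot K(0)\xi$ for some unit vector $\xi$. Define $M$ and $u_r$ as in Section 3. Fix $r$, and put $w_t(x)=u_r(x/t)$ for $0<t\le1$. By (2) and the substitution $x=ty$,
$$
\frac{\|(T-\lambda)w_t\|^2}{\|w_t\|^2}\le\frac{\int_{|y|<r}|M(ty)\nabla u_r(y)|^2\,dy}{\int_{|y|<r}|\nabla u_r(y)|^2\,dy}.
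$$
Since $M$ is bounded and $0$ is a Lebesgue point, $M(t\,\cdot)\to M(0)$ in $L^2(\{|y|<r\})$ as $t\to0$. As $\nabla u_r$ is bounded, the right side tends to $\|M(0)\nabla u_r\|_{L^2}^2/\|\nabla u_r\|_{L^2}^2$. By (3) for the constant matrix $M(0)$, this is at most $4r^2|M(0)|^2$, where $|M(0)|$ is the operator norm. Since $r$ can be arbitrarily small, $T-\lambda$ has no bounded inverse. ∎
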